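\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathsf g}
\newcommand{\f}{\mathsf f}
\newcommand{\F}{\mathsf F}
\newcommand{\B}{\mathsf B}
\newcommand{\PP}{\mathsf P}
\newcommand{\rr}{\tilde{\mathsf r}}
\newcommand{\Fl}{\mathrm{Fluct}_N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Local Laws for $\beta$-ensembles without Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peilen's local law for the next-order energy of the one-dimensional log-gas, down to the microscopic scale. We freeze the particles outside an interval and compare those inside with their own equilibrium measure. Jensen's inequality controls the difference, and Schwarz reflection controls the remaining field. By a separate argument, based on one integration by parts, we obtain bounded fluctuations and the CLT at all mesoscales for $C^3$ test functions.
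\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General Set-Up}
Let $\g=-\log|\cdot|$. The $\beta$-ensemble with potential $V$ is the probability measure $\P$ on $\R^N$ with density proportional to $e^{-\beta\mathcal H_N}$, where
\[
\mathcal H_N(X)=\frac12\sum_{i\ne j}\g(x_i-x_j)+N\sum_i V(x_i).
\]
We identify a configuration $X$ with the measure $\sum_i\delta_{x_i}$. Thus $X(J)$ is the number of points in $J$, and $X_J$ denotes the restriction to $J$. We view $\R$ as the real axis of $\C=\R^2$.

Peilen \cite{P24} proved that the energy carried by an interval in the bulk is at most proportional to its length, at every scale above the microscopic one. Our main purpose is to give an elementary proof of this theorem.

\subsection{First-Order Asymptotics}
The equilibrium measure $\mu_V$ is the probability measure, with compact support $\Sigma$, for which
\[
\zeta_V:=\g*\mu_V+V-c_V
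\]
is nonnegative on $\R$ and vanishes on $\Sigma$ for some constant $c_V$; see \cite{ST97}. We write $\Fl(f)=\int f\,d(X-N\mu_V)$.

\subsection{Next-Order Asymptotics}
For $n$ points $X$ and a density $\nu$ of mass $n$, put
\[
\F(X,\nu)=\frac12\iint_{x\ne y}\g(x-y)\,d(X-\nu)(x)\,d(X-\nu)(y).
\]
The blown-up variables are $X'=(Nx_i)_i$, $\mu(x)=\mu_V(x/N)$ and $\zeta(x)=N\zeta_V(x/N)$. Expanding the square, as in \cite{SS15}, shows that the density of $X'$ is proportional to
\begin{equation}\label{split}
\exp\Big(-\beta\F(X',\mu)-\beta\sum_i\zeta(x_i')\Big).
\end{equation}

\subsection{Multiscale Analysis}
We recall the local energy of \cite{P24}. Let $\Omega$ be an interval with $|\Omega|\in[L,2L]$, and let $\tilde\Omega=\Omega\times[-L,L]$. Put $\rr_i=\frac14$ if $\dist(x_i',\partial\Omega)<\frac12$, and otherwise
\[
\rr_i=\tfrac14\min\Big(1,\min_{j\ne i,\ x_j'\in\Omega}|x_i'-x_j'|\Big).
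\]
With $\f_r=(\g-\g(r))_+$ and $u_{\rr}=\g*(X'-\mu)-\sum_i\f_{\rr_i}(\cdot-x_i')$, set
\[
\F^\Omega(X',\mu)=\frac1{4\pi}\int_{\tilde\Omega}|\nabla u_{\rr}|^2-\frac12\sum_{x_i'\in\Omega}\g(\rr_i)-\sum_{x_i'\in\Omega}\f_{\rr_i}*\mu(x_i').
\]

\subsection{Statement of Assumptions}
We work in the multi-cut, noncritical setting of \cite{P24}.
\begin{enumerate}
\item[A1] $V\in C^3(\R)$ and $\liminf_{|x|\to\infty}V(x)/\log|x|>1$.
\item[A2] $\Sigma$ is a union of disjoint nondegenerate intervals $\Sigma_j=[a_j,b_j]$, $1\le j\le\mathsf n$.
\item[A3] On $\Sigma$ we have $\mu_V(x)=S(x)\prod_j\sqrt{|x-a_j||x-b_j|}$, with $S>0$ sufficiently smooth ($C^6$ suffices).
\item[A4] $\zeta_V>0$ outside $\Sigma$.
\end{enumerate}
The growth condition printed in the arXiv version of \cite{P24}, $V+\log|x|\to\infty$, does not ensure that $\P$ exists. We use that of \cite{BLS18}, from which \cite{P24} takes its macroscopic energy bound.

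The \emph{bulk} $\B$ is any fixed compact subset of the interior of $\Sigma$. Theorem \ref{T1} uses only that $V\in C^2$, that $\int e^{-\kappa\zeta_V}<\infty$ for some $\kappa$, and that $\mu_V$ is bounded, and bounded below near $\B$.

\subsection{Statement of Results}
\begin{theo}[Local Law]\label{T1}
Let $C_0\ge0$. There is $\mathcal C$, depending only on $V$, $\B$ and $C_0$, with the following property. Let $\beta>0$, $\tau=1+1/\beta$ and $L\ge\mathcal C\tau$. For every interval $\Omega\subset N\B$ with $|\Omega|\in[L,2L]$,
\[
\P\Big(\F^\Omega(X',\mu)+C_0X'(\Omega)>\mathcal C\tau L\Big)\le2e^{-\beta L}.
\]
\end{theo}

This is the main theorem of \cite{P24}, its Theorem 1, with the dependence on $\beta$ made explicit. It is proved in \S\S\ref{S2}--\ref{S3}.

We also give short proofs of the two results that accompany it there. They are stated in the original coordinates, with constants depending on $V$, $\B$ and $\beta$. Let
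\begin{equation}\label{xi}
\xi=\theta\Big(\frac{\cdot-x_0}L\Big),\quad \supp\theta\subset[-1,1],\quad\|\theta\|_{C^3}\le1,\quad L\ge\frac1N,\quad[x_0-L,x_0+L]\subset\B.
\end{equation}
Let $\|\theta\|_{H^{1/2}}^2$ be $\frac1{2\pi}$ times the Dirichlet energy of the harmonic extension of $\theta$ to a half-plane.

\begin{theo}[Bounded Fluctuations]\label{T2}
For all $s\in\R$, we have $\big|\log\E e^{s\Fl(\xi)}\big|\le C(|s|+s^2)$.
\end{theo}

\begin{theo}[Central Limit Theorem]\label{T3}
For all $s\in\R$,
\[
\log\E e^{s\Fl(\xi)}=\frac{s^2}\beta\|\theta\|_{H^{1/2}}^2+O\Big((|s|+s^2)L+\frac{|s|+|s|^3}{NL}\Big).
\]
In particular, if $L\to0$ and $NL\to\infty$, then $\Fl(\xi)$ converges in law to $\mathcal N(0,\frac2\beta\|\theta\|_{H^{1/2}}^2)$.
\end{theo}

Compared with \cite[Theorems 2 and 3]{P24}, no exceptional event is removed, and the CLT needs $C^3$ in place of $C^{13}$. Our error $L+(NL)^{-1}$ absorbs the mean. It is smaller than the rate $(NL)^{-1/4}$ stated there when $L\ll N^{-1/5}$, and larger when $L\gg N^{-1/5}$.

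We do not treat macroscopic test functions that leave the bulk, and we do not reprove the macroscopic CLT of \cite{BLS18}, which is also stated in \cite{P24}. With several cuts that CLT requires orthogonality conditions on $\xi$ \cite{Sh13,BLS18}, so the error in Theorem \ref{T3} cannot tend to zero for fixed $L$ in general.

\subsection{Relation to Other Work}
The electric formulation of the energy and the smearing of charges come from \cite{SS15,PS17}. Local energy laws were proved by a bootstrap on scales in \cite{L17,AS21} for Coulomb gases, in \cite{P24} for the log-gas, and in \cite{PS25} for Riesz gases. These proofs rest on screening and on sub- and superadditive local energies. In \cite{P24} a fluctuation bound, obtained by transport and commutator estimates, must also be carried through the induction. We know of no other route to Theorem \ref{T1}, which was recently used in \cite{CL26} to construct $\mathrm{Sine}_\beta$. Of this scheme we keep only the induction on scales.

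The closest precedent for our argument is \cite{BBNY17}, on the two-dimensional Coulomb gas. There too one conditions on the exterior of nested regions and studies the conditional equilibrium measure, reaching regions with $N^\varepsilon$ particles. Conditioning on the line, and the convexity supplied by nearby charges, appear in \cite{BEY14}. Placing one particle in each quantile interval is a classical device, as in \cite{BG97}, and the iteration is Campanato's from elliptic regularity. Our contribution is to combine these ideas with a reflection argument, which yields the energy bound without loss.

For fluctuations we use the loop equation, following \cite{J98}. It gave the CLT at power mesoscales in \cite{BL18}, and optimal bounds on the Stieltjes transform for analytic one-cut potentials in \cite{BMP22}. Stein's method was applied in \cite{LLW19}, and combined with the Helffer--Sj\"ostrand formula in \cite{DLP26}. The step we have not seen elsewhere is the division by a random factor in Lemma \ref{stein}. For analytic $V$, the number of particles in each cut is described precisely in \cite{Sh13,BoG}. We prove the tail bound that we need under A1--A4.

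\subsection{Outline of the Proof}
Condition on the particles outside an interval $J$ of blown-up length $2R$, and let $\nu$ be the equilibrium measure of those inside. Then
\[
\g*(X-\mu)=\g*(X_J-\nu)+w,\qquad w=\g*(\nu+X_{J^c}-\mu).
\]
The first term has energy $O(R)$, by the same Jensen bound that gives the macroscopic law. The second is constant on $\supp\nu$, so it reflects to a harmonic function. Its energy in a disc of radius $r$ therefore decays like $r^2$. Since we only need decay like $r$, the induction closes.

Section \ref{S2} collects elementary facts, and \S\ref{S3} carries out this argument. Sections \ref{S4} and \ref{S5} prove Theorems \ref{T2} and \ref{T3} without using \S\ref{S3}. Appendix \ref{App} is needed only for these two theorems, and only when there are several cuts. The external results we use are classical facts of potential theory and complex analysis.

\section{Basic Results}\label{S2}
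In \S\S\ref{S2}--\ref{S3} we use blown-up coordinates and drop the primes. Constants depend only on $V$ and $\B$.

\subsection{The Electrostatic Approach}
Let $\delta_x^{(r)}$ be the uniform probability measure on the circle $\partial B(x,r)$, so that $\g*\delta_0^{(r)}=\g-\f_r$. Since $\g$ is superharmonic, the interaction $\iint\g\,d\delta_x^{(r)}d\delta_y^{(r')}$ is at most $\g(x-y)$ and is nonincreasing in each radius. Define
\begin{gather*}
\bar X=\sum_i\delta_{x_i}^{(1)},\qquad\bar u=\g*(\bar X-\mu),\\
\mathsf p=\g-\g*\delta_0^{(1)}*\delta_0^{(1)}\ge\f_1\ge0,\qquad\PP(X)=\sum_{i\ne j}\mathsf p(x_i-x_j).
\end{gather*}

A compactly supported signed measure $\rho$ of mass zero and finite energy satisfies $\iint\g\,d\rho\,d\rho=\frac1{2\pi}\int_\C|\nabla\g*\rho|^2$. Let $X$ have $n$ points, and let $\nu\in L^{3/2}(\R)$ be a compactly supported density of mass $n$. Taking $\rho=\bar X-\nu$ and using $\g(1)=0$, we get
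\begin{equation}\label{energy}
\frac1{2\pi}\int_\C|\nabla\g*(\bar X-\nu)|^2+\PP(X)=2\F(X,\nu)+2\sum_i\f_1*\nu(x_i).
\end{equation}

Since $-\Delta\g=2\pi\delta_0$, for compactly supported Lipschitz $\varphi$ we also have
\begin{equation}\label{test}
\Big|\int\varphi\,d\rho\Big|\le\frac1{2\pi}\|\nabla\varphi\|_{L^2}\|\nabla\g*\rho\|_{L^2(\supp\varphi)}.
\end{equation}
The cutoff $\varphi_{x,r}(z)=\min(1,(2-|z-x|/r)_+)$ has $\|\nabla\varphi_{x,r}\|_{L^2}^2=3\pi$. Testing $\bar X-\mu$ against $\varphi_{x,r+1}$ gives
\begin{equation}\label{count}
X([x-r,x+r])\le Cr+C\|\nabla\bar u\|_{L^2(B(x,2r+2))}\qquad(r\ge1).
\end{equation}

\subsection{Local Energies and Partition Functions}
\begin{lem}\label{trunc}
If $J$ contains the $1$-neighborhood of $\Omega$, then
\[
\F^\Omega(X,\mu)\le\frac1{2\pi}\int_{\tilde\Omega}|\nabla\bar u|^2+2\PP(X_J)+2X(J).
\]
\end{lem}
\begin{proof}
On $\tilde\Omega$ we have $u_{\rr}=\bar u+\g*\rho$, where $\rho=\sum_{x_i\in J}(\delta_{x_i}^{(\rr_i)}-\delta_{x_i}^{(1)})$. Expand $\iint\g\,d\rho\,d\rho$. By monotonicity in the radii, the term with indices $i\ne j$ is at most $\mathsf p(x_i-x_j)$. The $i$th diagonal term is
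\[
\g(\rr_i)\le\log4+\sum_{j\ne i,\ x_j\in J}\f_1(x_i-x_j).
\]
Hence $\frac1{2\pi}\int|\nabla\g*\rho|^2\le2\PP(X_J)+2X(J)$. Finally, $\F^\Omega\le\frac1{4\pi}\int_{\tilde\Omega}|\nabla u_{\rr}|^2$.
\end{proof}

\begin{lem}\label{jensen}
Let $\nu\in L^{3/2}$ be a density of integer mass $n\ge1$ on a bounded interval $J$. Then
\[
\int_{(\supp\nu)^n}e^{-\beta\F(X,\nu)}\,dX\ge n!\,\exp\Big(-\frac\beta2|J|-\int\nu\log\nu\Big).
\]
\end{lem}
\begin{proof}
Cut $J$ into intervals $I_1,\dots,I_n$ of $\nu$-mass one. Sample the $x_i$ independently with laws $\nu|_{I_i}$. In the mean of $\F(X,\nu)$ all terms involving two different intervals cancel, leaving
\[
\frac12\sum_i\iint_{I_i^2}\log|x-y|\,d\nu\,d\nu\le\frac12\sum_i|I_i|=\frac12|J|.
\]
The integral over $\prod_i(I_i\cap\{\nu>0\})$ is the mean of $e^{-\beta\F}/\prod_i\nu(x_i)$. Apply Jensen's inequality and sum over the $n!$ orderings.
\end{proof}

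\begin{lem}[Macroscopic law]\label{global}
Let $\mathcal E=\frac1{2\pi}\int_\C|\nabla\bar u|^2+\PP(X)+\sum_i\zeta(x_i)$. If $\beta N\ge C$, then $\E e^{\beta\mathcal E/2}\le e^{C\beta\tau N}$.
\end{lem}
\begin{proof}
Since $\mu$ is bounded, \eqref{energy} gives $\F(X,\mu)+\sum\zeta(x_i)\ge\frac12\mathcal E+\frac12\sum\zeta(x_i)-CN$. By Lemma \ref{jensen}, the integral of \eqref{split} is at least $N!\,e^{-C\beta\tau N}$. Therefore
\[
\E e^{\beta\mathcal E/2}\le\frac{e^{C\beta\tau N}}{N!}\Big(N\int_\R e^{-\beta N\zeta_V/2}\Big)^N.
\]
The last integral is bounded by A1, and $N^N/N!\le e^N$.
\end{proof}

\section{Main Bootstrap}\label{S3}
Translate so that $\Omega$ is centered at $0$. Write $B_r=B(0,r)$ and
\[
E(r)=\int_{B_r}|\nabla\bar u|^2.
\]
There are constants $c_0,\mu_0>0$ such that $\mu\ge\mu_0$ on $[-c_0N,c_0N]$. We will decrease $c_0$ once below.

\begin{prop}\label{step}
There are $\varepsilon,C>0$ such that the following holds. Let $\tau/\varepsilon\le R\le c_0N$, $J=[-R,R]$ and $M=\tau R+\sqrt{RE(8R)}$. Outside an event of probability at most $e^{-\beta R}$, the bound $E(8R)\le\varepsilon R^2$ implies
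\[
X(J)+\PP(X_J)\le CM\qquad\text{and}\qquad E(r)\le16\frac{r^2}{R^2}E(8R)+CM\quad\text{for }r\le R/2.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\mathcal C\tau\le L\le CN$. So for large $\mathcal C$, Lemma \ref{global} applies and gives $\mathcal E\le C\tau N$ outside an event of probability $e^{-\beta L}$. If $2L>c_0N$, we conclude by Lemma \ref{trunc} with $J=\R$.

Otherwise let $R_j=2^{11j}\cdot2L$, and let $j_*$ be the last index with $R_j\le c_0N$. Discard the exceptional events of Proposition \ref{step} for $R_0,\dots,R_{j_*}$. Since $\beta L\ge1$, their total probability is at most $e^{-\beta L}$. We claim that for a large constant $K$,
\[
E(8R_j)\le K\tau R_j\qquad(0\le j\le j_*).
\]
For $j=j_*$ this follows from $\mathcal E\le C\tau N$. Take $\mathcal C\ge K/\varepsilon$, so that the claim at any index implies the hypothesis of the proposition there. If the claim holds at $j+1$, the proposition with $R=R_{j+1}$ and $r=8R_j=2^{-8}R$ gives
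\[
E(8R_j)\le\Big(\frac K2+2^{11}C(1+\sqrt K)\Big)\tau R_j\le K\tau R_j
\]
for large $K$. This proves the claim.

At $j=0$, the claim and the proposition bound $E(16L)$, $X(J)$ and $\PP(X_J)$ by $C\tau L$, where $J=[-2L,2L]$. Lemma \ref{trunc} finishes the proof.
\end{proof}

\subsection{The Conditional Equilibrium Measure}
Condition on the labels and positions of the particles outside $J$, and let $n=X(J)$. The remaining particles feel the external field $U=\g*(X_{J^c}-\mu)$, which is continuous on $J$.

We use Frostman's theorem in the following form \cite[Chapter I, \S\S1, 4, 5]{ST97}. For a continuous field $U$ on a compact interval $J$ and $n>0$, the functional $\frac12\iint\g\,d\nu\,d\nu+\int U\,d\nu$ has a unique minimizer $\nu$ among positive measures of mass $n$ on $J$. Its potential $\g*\nu$ is continuous on $\C$, and for some constant $c_J$,
\begin{equation}\label{EL}
w:=\g*\nu+U\ge c_J\ \text{ on }J,\qquad w=c_J\ \text{ on }\supp\nu.
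\end{equation}
If $n=0$ we put $\nu=0$. Since $\zeta=0$ on $J$, expanding the square shows that the conditional density on $J^n$ is proportional to
\begin{equation}\label{cond}
\exp\Big(-\beta\F(X_J,\nu)-\beta\sum_{x_i\in J}(w(x_i)-c_J)\Big).
\end{equation}
Let $h=\g*(\bar X_J-\nu)$. Then
\begin{equation}\label{decomp}
w=\bar u-h+\sum_{x_i\notin J}\f_1(\cdot-x_i)\ \text{ on }\C,\qquad\text{so}\qquad\bar u=h+w\ \text{ in }B_{R-1}.
\end{equation}

The measure $\nu$ may pile up at the endpoints of $J$. The next lemma limits how much.

\begin{lem}\label{density}
If $R\ge2$ and $E(8R)\le R^2$, then $\nu$ has a density, and
\begin{equation}\label{arcsine}
\nu(x)\le\frac{CR}{\sqrt{R^2-x^2}}.
\end{equation}
\end{lem}
\begin{proof}
We may assume $n\ge1$. The function $v(z)=w(z)-\pi\|\mu\|_\infty|\im z|$ is superharmonic on $\C$, because $-\Delta v/2\pi=\nu+X_{J^c}+(\|\mu\|_\infty-\mu)\,dx$.

By \eqref{count}, at most $CR$ particles lie in $[-3R-1,3R+1]$. The field of a unit charge has $L^1(B_{3R})$ norm at most $CR$, wherever the charge lies. So \eqref{decomp} gives $\int_{B_{3R}}|\nabla v|\le CR^2$. By Poincar\'e's inequality, the means of $v$ over any two discs of radius $R/2$ in $B_{3R}$ differ by at most $CR$.

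Let $\mathcal G(z)=\log|(z+\sqrt{z^2-R^2})/R|\ge0$ be the Green function of $\C\setminus J$ with pole at infinity. Its level set $\{\mathcal G=t\}$ is the ellipse with semi-axes $R\cosh t$ and $R\sinh t$. Thus $\mathcal O=\{\mathcal G\le1\}$ lies in $B_{2R}$, and $\mathcal G\le\frac12$ on $B_{R/2}$.

Let $z_*$ minimize $v$ on $\mathcal O$, and put $A=c_J-v(z_*)\ge0$. The inequality
\[
v\ge c_J-A\mathcal G
\]
holds on $J$ and on $\partial\mathcal O$, hence on $\mathcal O$ by the minimum principle. The mean of $v$ over $B_{R/2}$ is therefore at least $c_J-A/2$. Its mean over $B(z_*,R/2)$ is at most $v(z_*)=c_J-A$. Hence $A\le CR$.

Now take $x\in\supp\nu$ with $|x|<R$, and $y>0$ small. Since $\frac12\int_\R\log(1+y^2/t^2)\,dt=\pi y$,
\[
\frac{\log2}2\,\nu([x-y,x+y])\le\frac12\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)d\nu(t)\le v(x)-v(x+iy)\le A\mathcal G(x+iy).
\]
As $y\downarrow0$ we have $\mathcal G(x+iy)/y\to(R^2-x^2)^{-1/2}$. This bounds the upper density of $\nu$ at every point of $(-R,R)$. Since $\nu$ has no atoms, \eqref{arcsine} follows.
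\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{step}]
\emph{Step 1: the energy of $h$.} Whether \eqref{arcsine} holds depends only on the conditioning. When it does, $n\le CR$ and $\int\nu\log\nu\le2\int\nu^{3/2}\le CR$. By \eqref{EL}, \eqref{cond} and Lemma \ref{jensen}, the conditional probability that $\F(X_J,\nu)>t$ is then at most
\[
\frac{(2R)^ne^{-\beta t}}{n!\,e^{-\beta R-CR}}\le e^{-\beta t+\beta R+(C+2)R}.
\]
This is at most $e^{-\beta R}$ for $t=C'\tau R$. Our exceptional event is that \eqref{arcsine} holds and $\F(X_J,\nu)>C'\tau R$.

From now on we work off this event and assume $E(8R)\le\varepsilon R^2$, with $\varepsilon\le\frac1{10}$. By Lemma \ref{density}, \eqref{arcsine} holds, so $n\le CR$ and $\F(X_J,\nu)\le C'\tau R$. It also follows from \eqref{arcsine} that $\f_1*\nu(x)\le C\sqrt{R/(1+R-|x|)}$ on $J$. Group the particles according to the dyadic size of $1+R-|x_i|$, and apply \eqref{count} at $\pm R$:
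\[
\sum_{x_i\in J}\f_1*\nu(x_i)\le C\sum_{1\le2^j\le R+1}\sqrt{2^{-j}R}\,\Big(2^j+\sqrt{E(8R)}\Big)\le CM.
\]
Now \eqref{energy} gives
\begin{equation}\label{hbound}
\int_\C|\nabla h|^2+\PP(X_J)\le CM.
\end{equation}

\emph{Step 2: $\supp\nu$ contains $[-R/2,R/2]$.} Our hypotheses give $M\le2\varepsilon R^2$. So $\int_{B_{R-1}}|\nabla w|^2\le C\varepsilon R^2$, by \eqref{decomp} and \eqref{hbound}. In this disc $-\Delta w=2\pi(\nu-\mu)$. Test against $\varphi_{\pm3R/4,R/16}$ as in \eqref{test}. Each of the intervals $\pm[R/2,R]$ then has $\nu$-mass at least
\[
\mu_0R/8-C\sqrt\varepsilon R\ge\mu_0R/16,
\]
if $\varepsilon$ is small.

It remains to show that $\supp\nu$ has no gap. On $J$, the function $-\g*\mu$ equals $NV(\cdot/N)$ up to a constant. On a gap we would therefore have
\[
w''(x)\ge\int\frac{d\nu(t)}{(x-t)^2}-\frac CN\ge\frac{\mu_0}{32R}-\frac CN>0,
\]
once $c_0$ is small. A strictly convex function equal to $c_J$ at both ends of the gap is less than $c_J$ inside it. This contradicts \eqref{EL}.

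\emph{Step 3: reflection.} In $B_{R/2}$ the function $w-c_J$ is continuous, even in $\im z$, harmonic off the axis, and zero on the axis. By Schwarz reflection, $\operatorname{sgn}(\im z)(w-c_J)$ is harmonic in $B_{R/2}$. Its squared gradient is subharmonic and equals $|\nabla w|^2$ almost everywhere. Hence
\[
\int_{B_r}|\nabla w|^2\le\frac{4r^2}{R^2}\int_{B_{R/2}}|\nabla w|^2\qquad(r\le R/2).
\]
Using $\bar u=h+w$ on both sides, together with \eqref{hbound}, we get $E(r)\le16(r/R)^2E(8R)+CM$.
\end{proof}

The proof of Theorem \ref{T1} is now complete.

\section{Uniform Bound on Fluctuations}\label{S4}
We return to the original coordinates and fix $\beta$. Theorems \ref{T2} and \ref{T3} are trivial for bounded $N$, so we assume that $N$ is large. We write $f[x,t]=(f(x)-f(t))/(x-t)$.

\subsection{Setup}
Let $Y=1+\mathcal E/N$, so that $Y\ge1+\sum_i\zeta_V(x_i)$. Lemma \ref{global} says that $\E e^{\beta NY/2}\le e^{CN}$. Hence, for any probability measure $\Q$ and $M\ge0$,
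\begin{equation}\label{tilt}
d\Q/d\P\le e^{MN+\beta NY/4}\quad\Longrightarrow\quad\|Y\|_{L^2(\Q)}\le C(1+M).
\end{equation}

Off $\Sigma$ we have $\zeta_V''=V''+\int(\cdot-t)^{-2}d\mu_V(t)$, which tends to $+\infty$ at the edges. Together with A1 and A4, this gives
\begin{equation}\label{zeta}
\zeta_V\ge c\log(1+\dist(\cdot,\Sigma)^2).
\end{equation}

Partition $\R$ into intervals $U_j\supset\Sigma_j$ by cutting at the midpoints of the gaps. Define $k=(k_j)_j$ by $k_j=\Fl(\mathbf 1_{U_j})$. Then $\sum_jk_j=0$, so $k=0$ when there is one cut. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $\Sigma$ and to $0$ near these midpoints.

If $f$ is supported in $\supp\chi$, then
\begin{equation}\label{H1}
|\Fl(f)|\le\|f'\|_\infty+C\|f'\|_{L^2}\sqrt{NY}.
\end{equation}
To see this, apply \eqref{test} to $f(x/N)$ times a cutoff in $y/N$; the first term pays for the smearing. By \eqref{zeta}, at most $\min(N,CY)$ particles lie where $\chi\ne1$. Hence $|k|\le C\sqrt{NY}$, and $|\Fl(f)|\le C\|f\|_{C^1(\R)}\sqrt{NY}$ for all $f$. Applying this in each variable gives
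\begin{equation}\label{aniso}
\mathsf A(\psi):=\iint\psi[x,t]\,d(X-N\mu_V)^{\otimes2}=O\big(\|\psi\|_{C^3(\R)}NY\big).
\end{equation}

For a vector field $v$ on $\R^N$, put $\delta(v)=\sum_i(v_i\partial_i\mathcal H_N-\beta^{-1}\partial_iv_i)$. A \emph{tilt by} $\phi\in C^1(\R)$ is a probability measure $\Q$ proportional to $e^{\sum\phi(x_i)}\P$, possibly conditioned on the value of $k$. Suppose that $v$ and $F$ are bounded in $C^1$, and that $v_i=0$ unless $x_i\in\supp\chi$. Integration by parts gives
\begin{equation}\label{ibp}
\E_\Q[\delta(v)F]=\frac1\beta\,\E_\Q\sum_iv_i\big(\partial_iF+\phi'(x_i)F\big).
\end{equation}

When $v_i=\psi(x_i)$, with $\psi$ compactly supported, we write $\delta(\psi)$. Symmetrize the pair sum and use $V'(x)=\mathrm{p.v.}\int(x-t)^{-1}d\mu_V(t)$ on $\Sigma$. This yields the loop equation in the form
\begin{equation}\label{loop}
\delta(\psi)=-N\Fl(\Xi\psi)-\frac12\mathsf A(\psi)+\Big(\frac12-\frac1\beta\Big)\sum_i\psi'(x_i),
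\end{equation}
where $\Xi\psi=-V'\psi+\int\psi[\cdot,t]\,d\mu_V(t)$.

\subsection{Macroscopic Test Functions}
We need to invert $\Xi$ only on $\Sigma$ and only at scale one. The formula is classical \cite{M92,BLS18}.

Let $\sigma(z)=\prod_j\sqrt{(z-a_j)(z-b_j)}$ be the branch that is holomorphic off $\Sigma$ and asymptotic to $z^{\mathsf n}$. Its boundary values on $\Sigma$ are $\pm i\varsigma$, where $\varsigma$ is real and $\mu_V=S|\varsigma|$. Consider the measures $P(t)\,dt/\varsigma(t)$ on $\Sigma$, for real polynomials $P$ of degree less than $\mathsf n$. If such a measure gives mass zero to every $\Sigma_j$, then $P$ has $\mathsf n$ roots and so vanishes. Thus for each $k\in\R^{\mathsf n}$ exactly one of them, $\omega_k$, has masses $k_j$.

By Cauchy's formula, $\int(t-z)^{-1}d\omega_k(t)=-\pi P(z)/\sigma(z)$, which has imaginary boundary values on $\Sigma$. Therefore $\mathrm{p.v.}\int(t-x)^{-1}d\omega_k(t)=0$ there, and $\g*\omega_k$ equals a constant $\lambda_j(k)$ on $\Sigma_j$.

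In the same way, $\mathrm{p.v.}\int_\Sigma\varsigma(t)(x-t)^{-1}dt$ is a polynomial on $\Sigma$. Subtracting it, multiplied by $(\mu_V/\varsigma)(x)$, from the formula for $V'(x)$ leaves the integral of a divided difference of $\mu_V/\varsigma\in C^6(\Sigma)$. Hence $V'\in C^5(\Sigma)$.

\begin{lem}\label{macro}
Suppose that $\|f\|_{C^4(\Sigma)}+\|f\|_{C^2(\supp\chi)}\le1$ and $|f|\le1+\zeta_V$. There is $\psi$ supported in $\supp\chi$, with $\|\psi\|_{C^3}\le C$, such that
\[
\Fl(f)=-\frac1N\delta(\psi)+\int f\,d\omega_k+O(Y).
\]
\end{lem}
\begin{proof}
Write the linear form $k\mapsto\int f\,d\omega_k$ on $\R^{\mathsf n}$ as $\sum c_jk_j$, and let $f_0=f-\sum c_j\mathbf 1_{U_j}$. Then $\int_\Sigma f_0P/\varsigma=0$ whenever $\deg P<\mathsf n$. So
\[
\Psi(z)=-\frac{\sigma(z)}\pi\int_\Sigma\frac{f_0(t)\,dt}{\varsigma(t)(t-z)}
\]
vanishes at infinity. By the Plemelj formulas its boundary values are $f_0\pm i\pi\psi\mu_V$, where
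\[
\psi(x)=-\frac{\varsigma(x)}{\pi^2\mu_V(x)}\int_\Sigma\frac{f_0[x,t]}{\varsigma(t)}\,dt\in C^3(\Sigma).
\]
Thus $\Psi(z)=\int\psi(t)(t-z)^{-1}d\mu_V(t)$, and on $\Sigma$ we have $f_0(x)=\mathrm{p.v.}\int\psi(t)(t-x)^{-1}d\mu_V(t)=\Xi\psi(x)$.

Extend $\psi$ to a $C^3$ function supported in $\supp\chi$. The function $f_0-\Xi\psi$ is $C^2$ near $\Sigma$ and vanishes on $\Sigma$. By \eqref{zeta} it is $O(\zeta_V)$ on $\R$, so its fluctuation is $O(Y)$. Conclude by \eqref{loop} and \eqref{aniso}.
\end{proof}

\subsection{The Stieltjes Transform as a Divergence}
For a small constant $y_0$, let $\mathcal D=\{z=a+iy:\dist(a,\B)\le y_0,\ 0<y\le y_0\}$. Put
\[
G(z)=\sum_i\frac1{x_i-z},\qquad G_V(z)=N\int\frac{d\mu_V(x)}{x-z},\qquad m=G-G_V.
\]
Since $\mu_V$ is smooth near $\B$, we have $|G_V|+|G_V'|\le CN$ on $\mathcal D$. The loop equation is quadratic in $m$. We factor the quadratic and divide the vector field by one of the factors.

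\begin{lem}\label{stein}
For $z\in\mathcal D$ there are a deterministic function $\psi_z$ supported in $\supp\chi$, with $\|\psi_z-(\cdot-z)^{-1}\|_{C^3(\R)}\le C$, and a random variable
\begin{equation}\label{D}
D=\tfrac12m(z)+i\pi N\mu_V(a)+O(Ny),
\end{equation}
such that for every configuration
\begin{equation}\label{key}
|D|\ge cN,\qquad\frac1{|D|}\sum_i\frac1{|x_i-z|^2}\le\frac2y.
\end{equation}
Moreover, the vector field $v_i^z=\psi_z(x_i)/D$ satisfies
\begin{equation}\label{div}
m(z)=\delta(v^z)+\mathsf R_z,\qquad|\mathsf R_z|\le C\Big(\frac{|G'(z)|}{|D|}+\frac1{Ny^2}+Y+|k|\Big).
\end{equation}
\end{lem}
\begin{proof}
Let $T$ be the Taylor polynomial of degree $4$ of $V'$ at $a$. Set
\[
D=\tfrac12m(z)+G_V(z)+NT(z),\qquad f_z(x)=\chi(x)\frac{V'(x)-T(z)}{x-z}.
\]
The identity $G_V(a+i0)=N(-V'(a)+i\pi\mu_V(a))$ gives \eqref{D}. For small $y_0$ it follows that $\im D\ge\frac12\im G+cN$. Since $\im G=y\sum|x_i-z|^{-2}$, we obtain \eqref{key}.

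Let $\psi^0=\chi/(\cdot-z)$. The divided difference of $(\cdot-z)^{-1}$ is $-(x-z)^{-1}(t-z)^{-1}$. The function $(1-\chi)/(\cdot-z)$ is bounded in $C^3$ and vanishes near $\Sigma$. Therefore
\[
\mathsf A(\psi^0)=-m^2+O(NY),\qquad\Xi\psi^0=-f_z-\frac{T(z)+G_V(z)/N}{\cdot-z}+O(\zeta_V),
\]
and \eqref{loop} becomes
\[
\delta(\psi^0)=mD+N\Fl(f_z)+O(|G'|+NY).
\]

On $\Sigma$ we have $f_z=(V'-T)/(\cdot-z)+T[\cdot,z]$, which is bounded in $C^4$ by Taylor's theorem. Off $\Sigma$, the function $f_z$ is bounded in $C^2$. Let $\psi$ be given by Lemma \ref{macro} for $f_z$, and put $\psi_z=\psi^0+\psi$. Then $\delta(\psi_z)=mD+O(|G'|+NY+N|k|)$. Finally, $\partial_iD=-\frac12(x_i-z)^{-2}$, so
\[
\delta(v^z)=\frac{\delta(\psi_z)}D-\frac1{2\beta D^2}\sum_i\frac{\psi_z(x_i)}{(x_i-z)^2}.
\]
The last term is $O(1/(Ny^2))$ by \eqref{key}.
\end{proof}

Since $|\psi_z(x)|\le C/|x-z|$, the bound \eqref{key} also gives, for every configuration,
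\begin{equation}\label{key2}
\frac{|G'(z)|}{|D|}+\sum_i\frac{|v_i^z|}{|x_i-z|}\le\frac Cy.
\end{equation}

\begin{lem}\label{moment}
Let $z\in\mathcal D$ with $y\ge\frac1{2N}$. If $\Q$ is a tilt by $\phi$ and $|\phi'(x)|\le A/|x-z|$, then
\[
\|m(z)\|_{L^2(\Q)}\le C(1+A)/y+C\big\|Y+|k|\big\|_{L^2(\Q)}.
\]
\end{lem}
\begin{proof}
Take $v=v^z$ and $F=\overline{m(z)}$ in \eqref{ibp}. By \eqref{div} and \eqref{key2},
\[
\E_\Q|m|^2\le Cy^{-2}+C\,\E_\Q\big[|m|\big((1+A)/y+Y+|k|\big)\big].
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

The next statement is trivial for one cut. Its proof for several cuts is in Appendix \ref{App}.

\begin{prop}\label{filling}
There are $c,C>0$ such that $\E e^{c|k|^2}\le C$.
\end{prop}

\subsection{Proof of Theorem \ref{T2}}
Let $\tilde\xi(a+iy)=(\xi(a)+iy\xi'(a)-\frac12y^2\xi''(a))\varrho(y/L)$. Here $\varrho$ is a fixed even cutoff, equal to $1$ near $0$, with support so small that $|y|\le y_0/2$ on $\supp\tilde\xi$. Let $q=\frac2\pi\bar\partial\tilde\xi$ on the upper half-plane. The Cauchy--Pompeiu (Helffer--Sj\"ostrand) formula and the bound $|q|\le Cy^2/L^3$ give
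\begin{equation}\label{HS}
\xi(x)=\re\int\frac{q(z)}{x-z}\,d^2z,\qquad\int\frac{|q|}{y^j}\,d^2z\le CL^{1-j}\quad(j=0,1,2).
\end{equation}

Let $\Lambda(s)=\log\E e^{s\Fl(\xi)}$, and let $\E_s$ be expectation under the unconditioned tilt by $s\xi$. Then $\Lambda'(s)=\re\int q\,\E_sm\,d^2z$. By \eqref{div} and \eqref{ibp} with $F=1$,
\begin{equation}\label{Lambda}
\Lambda'(s)=\re\int q(z)\,\E_s\Big[\frac s\beta\Gamma_z+\mathsf R_z\Big]d^2z,\qquad\Gamma_z=\sum_iv_i^z\,\xi'(x_i).
\end{equation}
When $|z-x_0|\le CL$ we have $|\xi'(x)|\le C/|x-z|$, so $|\Gamma_z|\le C/y$ by \eqref{key2}. Since $|\Fl(\xi)|\le2N$, \eqref{tilt} gives $\E_sY^2\le C(1+|s|)^2$. Using \eqref{HS} and $NL\ge1$, we obtain
\[
|\Lambda'(s)|\le C(1+|s|+\E_s|k|).
\]
In particular $|\Lambda'(0)|\le C$, and so $\Lambda(s)\ge-C|s|$ by convexity. Jensen's inequality and Proposition \ref{filling} give
\[
c\,\E_s|k|^2\le\log\E e^{c|k|^2}+s\Lambda'(s)-\Lambda(s)\le C(1+|s|)+|s||\Lambda'(s)|.
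\]
Combining the last two displays, we find
\begin{equation}\label{apriori}
|\Lambda'(s)|+\big(\E_s(Y+|k|)^2\big)^{1/2}\le C(1+|s|).
\end{equation}
Integrating in $s$ proves the theorem. \qed

\section{CLT Estimate}\label{S5}
To prove Theorem \ref{T3} we evaluate \eqref{Lambda} more precisely.

\subsection{Error Bounds}
For $z\in\mathcal D$ with $|z-x_0|\le CL$ we have
\begin{equation}\label{mbound}
\E_s|m(z)|\le C(1+|s|)/y.
\end{equation}
If $y\ge1/N$, this follows from Lemma \ref{moment} and \eqref{apriori}. If $y<1/N$, compare with $z'=a+i/N$. We have $|x_i-z|\ge Ny|x_i-z'|$, so
\[
|G(z)-G(z')|\le\frac{\im G(z')}{Ny}\le\frac{CN+|m(z')|}{Ny},
\]
and \eqref{mbound} follows again.

On $\supp q$, Cauchy's formula on the circle of radius $y/2$ now gives $\E_s|G'|\le CN+C(1+|s|)/y^2$. Hence
\begin{equation}\label{Rbound}
\E_s|\mathsf R_z|\le C(1+|s|)\Big(1+\frac1{Ny^2}\Big).
\end{equation}

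Let $f\in C^2$ be supported in $[x_0-L,x_0+L]$. The extension $(f+iyf')\varrho(y/L)$ has $\bar\partial$-derivative bounded by $C|y|(|f''|+|f'|/L+|f|/L^2)$. So the Cauchy--Pompeiu formula and \eqref{mbound} give
\begin{equation}\label{C2}
\E_s|\Fl(f)|\le C(1+|s|)L\int|f''|.
\end{equation}

\subsection{Conclusion}
Let $z\in\supp q$ and $\Gamma_z^0=\frac1{i\pi}\int\frac{\xi'(x)}{x-z}dx$. Then $|\Gamma_z^0|\le C/y$ and $\int\psi_z\xi'\,d\mu_V=i\pi\mu_V(a)\Gamma_z^0+O(1)$. By \eqref{D},
\[
D(\Gamma_z-\Gamma_z^0)=\Fl(\psi_z\xi')-\tfrac12m\Gamma_z^0+O(N).
\]
We have $|(\psi_z\xi')''|\le CL^{-1}|x-z|^{-3}$. So \eqref{C2}, \eqref{mbound} and $|D|\ge cN$ yield
\[
\E_s|\Gamma_z-\Gamma_z^0|\le C+\frac{C(1+|s|)}{Ny^2}.
\]
Insert this and \eqref{Rbound} into \eqref{Lambda}, and use \eqref{HS}:
\[
\Lambda'(s)=\frac s\beta\re\int q\,\Gamma_z^0\,d^2z+O\Big((1+|s|)L+\frac{1+s^2}{NL}\Big).
\]

The function $\Phi(x)=\int q(z)(x-z)^{-1}d^2z$ is holomorphic in the lower half-plane, is $C^1$ up to the axis, and vanishes at infinity. By \eqref{HS}, $\re\Phi$ is the harmonic extension of $\xi$. The Cauchy--Riemann equations and Green's formula give
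\[
\re\int q\,\Gamma_z^0\,d^2z=\frac1\pi\int_\R\xi'\,\im\Phi=\frac1\pi\int_{y<0}|\nabla\re\Phi|^2=2\|\theta\|_{H^{1/2}}^2.
\]
Integrating in $s$ proves the expansion in Theorem \ref{T3}. Convergence in law follows from convergence of the Laplace transforms. \qed

\appendix
\section{Filling Fractions}\label{App}
We prove Proposition \ref{filling} by moving particles, one at a time, from a cut of high potential to a cut of low potential. Let $p_k$ be the probability of the value $k$, and let $\P_k$ and $\E_k$ denote conditioning on it. Enlarge $\B$ so that it contains a nondegenerate interval $A_j\subset\Sigma_j$ for each $j$. Put
\[
\Pi(z)=\exp\big(\beta\Fl(\log|\cdot-z|)\big),
\]
and let $\Q_z$ be the probability measure proportional to $\Pi(z)\P_k$. Apply \eqref{H1} to $\chi\log|\cdot-z|$ and \eqref{zeta} to the remainder. For $z\in\mathcal D$ with $y\ge1/N$, this gives
\begin{equation}\label{crude}
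|\log\Pi(z)|\le CN\sqrt Y+CY\le CN+\beta NY/4.
\end{equation}

\begin{lem}\label{charpoly}
Suppose that $p_k\ge e^{-MN}$, $a\in A_j$ and $z=a+i/N$. Then $\E_{\Q_z}[Y+|m(z)|/N]\le C_M$, and for $1/N\le\eta\le y_0/2$,
\[
\Big|\log\E_k\Pi(z)-\frac\beta2\log N+\beta\lambda_j(k)\Big|\le C_M\eta|k|+C_{M,\eta}.
\]
\end{lem}
\begin{proof}
Let $z=a+iy$ with $1/N\le y\le y_0/2$. By \eqref{tilt}, $\E_kY\le C_M$. Then \eqref{crude} and Jensen's inequality give $\E_k\Pi(z)\ge e^{-C_MN}$. So \eqref{tilt} applies to $\Q_z$, and $\|Y\|_{L^2(\Q_z)}\le C_M$.

The measure $\Q_z$ is a tilt by $\beta\log|\cdot-z|$. Lemma \ref{moment} on the closed disc of center $z$ and radius $y/2$, followed by Cauchy's formula, gives
\[
\E_{\Q_z}\big[|m(z)|+y|m'(z)|\big]\le C_M(1/y+|k|).
\]
Since $|k|\le2N$, the first assertion follows.

The function $\psi_z-(\cdot-z)^{-1}$ is bounded and Lipschitz, and $\im G=-iD+O(|m|+Ny)$ by \eqref{D}. Therefore
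\[
\sum_i\psi_z(x_i)\re\frac1{x_i-z}=\frac{G'}2+\frac{\im G}{2y}+O(N+|m|)=-\frac{iD}{2y}+O\Big(N+|m'|+\frac{|m|}y\Big).
\]
By \eqref{div} and \eqref{ibp} with $F=1$, we deduce
\[
\partial_y\log\E_k\Pi(z)=\beta\im\E_{\Q_z}m(z)=-\frac\beta{2y}+O_M\Big(1+|k|+\frac1{Ny^2}\Big).
\]
Integrate this from $1/N$ to $\eta$.

It remains to evaluate $\log\E_k\Pi(z)$ at $y=\eta$. By convexity, it lies between the means of $\log\Pi(z)$ under $\P_k$ and under $\Q_z$. By Lemma \ref{macro} and \eqref{ibp}, both means equal $-\beta\,\g*\omega_k(z)+O_{M,\eta}(1)$. Finally, $\g*\omega_k(z)=\lambda_j(k)+O(\eta|k|)$, since the density of $\omega_k$ is $O(|k|)$ near $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filling}]
The values of $k$ lie in a translate of a lattice, so it suffices to show that $p_k\le Ce^{-c|k|^2}$. The bound $|k|^2\le CNY$ gives $p_k\le e^{CN-c|k|^2}$. If $p_k<e^{-N}$, this implies $p_k^{1+C}\le e^{-c|k|^2}$. So assume $p_k\ge e^{-N}$ and $k\ne0$.

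Choose $j$ maximizing and $l$ minimizing $\lambda_\cdot(k)$. The logarithmic energy is positive definite on measures of mass zero, so $\sum_ik_i\lambda_i(k)=\iint\g\,d\omega_k\,d\omega_k\ge c|k|^2$. Hence $\lambda_j(k)-\lambda_l(k)\ge c|k|$.

Let $k'=k+e_l-e_j$. For $x\in\Sigma$, the weight $\Pi(x)e^{-\beta\mathcal H_N(X)}$ is, up to a constant factor, the symmetric Gibbs weight of $(x,x_1,\dots,x_N)$ in the field $NV$. Exchanging $x$ with a particle gives
\begin{equation}\label{swap}
\int_{A_l}\E\big[\mathbf 1_k\,X(A_j)\,\Pi(x)\big]dx=\int_{A_j}\E\big[\mathbf 1_{k'}\,X(A_l)\,\Pi(x)\big]dx.
\end{equation}

To bound the left side from below, let $I=[a-\frac1N,a+\frac1N]\subset A_l$ and $z=a+i/N$. For real $t$, scaling shows that
\[
0\le\log|t-z|-\frac1{|I|}\int_I\log|t-x|\,dx\le\frac C{N^2|t-z|^2}.
\]
By Jensen's inequality, the mean of $\Pi$ over $I$ is thus at least $\Pi(z)e^{-C\im G(z)/N}$. By Lemma \ref{charpoly}, with $\Q_z$-probability at least $\frac12$ we have $\im G(z)\le CN$ and $Y\le C$. The latter implies $X(A_j)\ge cN$ by \eqref{H1}. Summing over disjoint intervals $I$, we find that the left side of \eqref{swap} is at least
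\[
cNp_k\inf_{a\in A_l}\E_k\Pi(a+i/N)\ge e^{-CN}.
\]

On the right side, $X(A_l)\le N$, and $\Pi(x)\le C\Pi(x+i/N)$ because $\mu_V$ is bounded. By \eqref{crude} and the Cauchy--Schwarz inequality, the right side is at most $e^{CN}p_{k'}^{1/2}$. So $p_{k'}\ge e^{-MN}$ for a constant $M$, and Lemma \ref{charpoly} applies to $k'$ as well as to $k$. Since $\lambda_j(k')=\lambda_j(k)+O(1)$, \eqref{swap} now gives
\[
\log\frac{p_{k'}}{p_k}\ge\beta\big(\lambda_j(k)-\lambda_l(k)\big)-C\eta|k|-C_\eta.
\]

Fix a small $\eta$. Then $p_{k'}\ge e^{c|k|}p_k$ whenever $p_k\ge e^{-N}$ and $|k|$ exceeds a constant $K$. If $|k|>2K$, we can repeat this move $\lfloor|k|/4\rfloor$ times, because the probability increases and the norm stays above $|k|/2$. Probabilities are at most one, so $p_k\le Ce^{-c|k|^2}$.
\end{proof}

\end{document}
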